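\documentclass[aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Complete $1/N$ Shifts and the Exact Tricritical Crossover in the Massless 2d Gross-Neveu Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what becomes of the critical line and the tricritical point of the two dimensional Gross-Neveu model at large but finite $N$. All modes except the long wavelength static condensate are integrated out at next to leading order in $1/N$. This gives the complete $1/N$ shifts of the critical line and of the tricritical point in units of the physical fermion mass. The quartic and gradient couplings receive identical corrections, so the tricritical point of the effective action is still a Lifshitz point. The remaining mode, which contains the kinks and the kink crystal, rounds this point into a crossover in a window of sides $N^{-2/5}$ and $N^{-4/5}$. We solve the crossover exactly, proving that its free energy is fixed by an eigenvalue problem for one second order ordinary differential equation.
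\end{abstract}

\maketitle

\section{Introduction}

Four-fermion models are a standard laboratory for chiral symmetry restoration in hot and dense matter. Most of what is known about their phase diagrams comes from the limit of many flavors. For the 1+1 dimensional Gross-Neveu (GN) model \cite{gn} this limit gives a line of second order transitions. In units of the fermion mass $m_F$, the line starts at $T_c=0.567$ and ends at the tricritical point $(T_{tc},\mu_{tc})=(0.318,0.608)$ \cite{dmr,wolff}. When inhomogeneous condensates are admitted, the same point is also a Lifshitz point, at the tip of a kink crystal phase \cite{thies,bdt}.

At finite $N$, kinks restore the symmetry at every $T>0$ \cite{dmr}, a conclusion supported by the functional renormalization group \cite{frg}. Lattice simulations nevertheless show remnants of the large-$N$ phases \cite{lattice}. One would like to know where the remnants of the transitions lie, and what replaces their singularities.

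Kneur, Pinto and Ramos \cite{kpr} addressed the first question with the linear $\delta$ expansion (LDE), and obtained finite $N$ formulas for the critical and tricritical points. Their first order calculation contains only part of the $1/N$ correction, assumes a homogeneous condensate and predicts sharp transitions. Blaizot, M\'endez Galain and Wschebor \cite{bmw} computed the full next to leading order (NLO) potential at $\mu=0$. They found that the expansion breaks down as $T_c$ is approached, and left open whether kinks would cure this. More recently, exact finite $N$ results at nonzero density have been obtained from the Bethe ansatz \cite{melin,benini}, but these concern $T=0$. We know of no controlled calculation of the tricritical region beyond $N=\infty$.

Here we give such a calculation. We obtain the complete $1/N$ shifts of the critical line and of the tricritical point, defined as the places where the couplings of the static effective action vanish. We show that the tricritical and Lifshitz conditions still coincide at this order. We then solve exactly the crossover that replaces the tricritical singularity, with all inhomogeneous configurations included.

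Several of our tools are well established. We use dimensional reduction and the expansion by regions \cite{eft}. Fluctuation windows that shrink as a power of $N$ are known in higher dimensions \cite{window}, and the rounding of an ordinary one dimensional critical point by a quartic oscillator is described in Ref. \cite{ssf}. At the tricritical point the transfer operator is instead a non-Hermitian partial differential operator. We treat it with the Miura map \cite{miura} and with the idea, due to Pasquier and Gaudin, of building a Baxter operator from a B\"acklund transformation \cite{baxter}. The classical counterpart of this structure appears in Ref. \cite{classical}. Related differential equations are known for the double well \cite{doublewell} and for Gibbs ensembles of integrable lattices \cite{gge}.

Section II fixes the notation and Sec. III recalls the leading order. The static effective action is derived at NLO in Sec. IV. Section V gives the critical and tricritical points and the solution of the crossover. We compare with earlier work in Sec. VI and conclude in Sec. VII. Three appendices contain the loop integrals, the evaluation of the constants and the analytic part of the proof.

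\section{The Gross-Neveu Model}

With an auxiliary field $\sigma$, the Euclidean Lagrangian for $N$ Dirac fermions is
\begin{equation}
{\cal L}=\bar\psi_k(\not\!\partial+\mu\gamma_0+\sigma)\psi_k+\frac{N\sigma^2}{2\lambda}\;.
\end{equation}
Integrating out the fermions gives an action for $\sigma$ proportional to $N$. We write $NV_0$ for its potential and trade $\lambda$ for the scale $m_0$, defined by $V_0'=(\sigma/\pi)\ln(\sigma/m_0)$ at $T=\mu=0$. Results will be given in terms of the vacuum pole mass $m_F$, which equals $m_0$ only at leading order.

Let $\psi$ be the digamma function, and define
\begin{equation}
y=\frac{\mu}{2\pi T},\quad
\chi(y)=\re\psi\left(\tfrac12+iy\right),\quad
Z_k(y)=\re\sum_{l\ge0}\left(l+\tfrac12+iy\right)^{-k},\quad
t=\ln\frac{4\pi T}{m_F}+\chi(y).
\end{equation}
A bosonic momentum is $P=(\omega,p)$, with $\omega=2\pi nT$ and $p=4\pi Tq$. We abbreviate $T\sum_n\int dp/2\pi$ by $\int_P$.

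\section{Review of the leading order results}

For a slowly varying static field $\sigma=4\pi T\phi(X)$, with $X=4\pi Tx$, the action is \cite{thies,bdt}
\begin{equation}
S_0=2N\int dX\left[t\phi^2+Z_3(\phi^4+\phi'^2)-Z_5(2\phi^6+10\phi^2\phi'^2+\phi''^2)+\cdots\right].
\label{S0}
\end{equation}
Call the number of fields plus the number of derivatives in a term its weight. The omitted terms have weight eight or more.

The critical line is $t=0$ with $0\le y<y_t$. It ends at the zero $y_t=0.3041$ of $Z_3$, where
\begin{equation}
\chi=-1.386,\qquad \chi'=2.829,\qquad Z_3'=-21.33,\qquad Z_5=-13.29.
\label{LOnumbers}
\end{equation}

Let $N\Gamma$ be the inverse $\sigma$ propagator in a constant background. At $\sigma=0$ it reduces to (see Appendix A)
\begin{equation}
\Gamma_0(\omega,p)=\frac{t+g_n(q)}{\pi},\qquad
g_n(q)=\frac12\sum_\pm\re\psi\left(\frac{1+|n|}{2}+i(y\pm q)\right)-\chi(y).
\label{Gamma0}
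\end{equation}
For $n\ne0$ and $y\le y_t$ we have $g_n\ge\psi(1)-\chi(y_t)>0$. In the same range $g_0(q)>0$ for $q\neq0$, which is the known absence of an inhomogeneous instability above $T_{tc}$ \cite{thies,stability}. Thus $\Gamma_0$ vanishes only at $n=q=0$. It does so as $q^2$ on the critical line and as $q^4$ at the tricritical point.

\section{The static effective action beyond large-$N$}

We call the static modes with $q\ll1$ soft. All other modes are hard, including the static ones with $q\sim1$. Hard modes have propagators of order $1/N$ and can be integrated out perturbatively.

Following Ref. \cite{eft}, their contribution is found by expanding each integrand in the soft field, in its momentum and in the distance from the point under study. Scaleless integrals are set to zero. For $n=0$ this means taking the finite part at $q=0$. Only even powers of $q$ occur, so no arbitrary scale enters.

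\subsection{The potential}

The NLO potential is $V_1=\frac12\int_P\ln\Gamma$ \cite{bmw}. Its expansion is made simple by the identity
\begin{equation}
\Gamma(\omega,p)\simeq\frac kp\,\Gamma_0(\omega,k),\qquad k=p\sqrt{1+\frac{4\sigma^2}{P^2}}\;,
\label{key}
\end{equation}
derived in Appendix A. The error is ${\cal O}(\sigma^4)$ on the critical line and ${\cal O}(\sigma^6)$ at the tricritical point.

In the term $\ln\Gamma_0(\omega,k)$ we integrate over $k$ instead of $p$. Since $p=\im\sqrt{(|\omega|+ik)^2+4\sigma^2}$,
\[
\frac{dp}{dk}=\re\left[1-\frac{2\sigma^2}{(\omega+ik)^2}+\frac{6\sigma^4}{(\omega+ik)^4}+\cdots\right],\qquad
\ln\frac kp=\frac{2\sigma^2}{P^2}-\frac{4\sigma^4}{P^4}+\cdots .
\]
Therefore $V_1={\rm const}+v_2\sigma^2+v_4\sigma^4+\cdots$, with
\begin{equation}
v_2=\int_P\left[\frac1{P^2}-\re\frac{\ln\Gamma_0}{(\omega+ip)^2}\right],\qquad
v_4=\int_P\left[-\frac2{P^4}+3\,\re\frac{\ln\Gamma_0}{(\omega+ip)^4}\right].
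\label{v24}
\end{equation}
The $p$ integral is done first. The formula for $v_2$ holds on the critical line and at its end point, and that for $v_4$ holds at the end point.

\subsection{The gradient term}

A static mode of momentum $\ell$ receives a correction $\Sigma(\ell)|\sigma_\ell|^2$ from the fermion box with two legs joined by a hard propagator. Appendix A gives
\begin{equation}
\Sigma(\ell)=\int_P\frac{1}{\Gamma_0(\omega,p)}\left\{
\frac{(p-\ell)\left[\partial_p\Gamma_0(\omega,p)-\partial_\ell\Gamma_0(0,\ell)\right]}{(p-\ell)^2+\omega^2}
+\frac{\Gamma_0(\omega,p)-\Gamma_0(0,\ell)}{p^2+(\omega+i\ell)^2}\right\}.
\label{Sigma}
\end{equation}
At $t=0$ we have $\Sigma(0)=\int_P(1+p\,\partial_p\ln\Gamma_0)/P^2$. This agrees with $v_2$ after an integration by parts, because $\partial_p(p/P^2)=\re(\omega+ip)^{-2}$.

At the tricritical point $\Gamma_0(0,\ell)={\cal O}(\ell^4)$, so the terms containing it do not contribute at order $\ell^2$. The $\ell^2$ coefficient of the first term is then
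\[
\frac12\int_P\partial_p^2\left(\frac p{P^2}\right)\partial_p\ln\Gamma_0=3\int_P\re\frac{\ln\Gamma_0}{(\omega+ip)^4}\;.
\]
The second term is scaleless for $n=0$. For $n\neq0$ its $p$ integral is $1/[2(|\omega|\pm i\ell)]$, whose $\ell^2$ coefficient is $-1/(2|\omega|^3)=-2\int dp/(2\pi P^4)$. Adding the two,
\begin{equation}
\Sigma(\ell)=v_2+v_4\,\ell^2+{\cal O}(\ell^4).
\label{lifshitz}
\end{equation}
Hence $\sigma'^2$ and $\sigma^4$ receive the same correction. The two couplings vanish at the same point of the critical line at NLO.

\subsection{Renormalization}

We restrict the momentum of the $\sigma$ propagator to $P<\Lambda$. With this regulator the pole mass is (Appendix A)
\begin{equation}
N\ln\frac{m_F}{m_0}=-\ln\frac{\Lambda}{2m_F}-\frac12\ln\left(2\ln\frac{\Lambda}{m_F}\right)-\frac{\gamma_E}{2}\;.
\label{pole}
\end{equation}
The first term of $v_2$ gives $2\pi\int_PP^{-2}=\ln(\Lambda/4\pi T)+\gamma_E$. The second, in the form in which it appears in $\Sigma(0)$, has an integrand that behaves as $p^2/(P^4\ln P)$. It contributes $\frac12\ln\ln\Lambda$ to $2\pi v_2$, with a finite part that does not depend on the shape of the cutoff.

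Both divergences cancel when $m_0$ is replaced by $m_F$ in the leading order term. The remaining divergences only change the normalization of $\sigma$. The effective action is therefore
\begin{equation}
S=2\int dX\left[(Nt+c_2)\phi^2+(NZ_3+c_4)(\phi^4+\phi'^2)-NZ_5(2\phi^6+10\phi^2\phi'^2+\phi''^2)+\cdots\right],
\label{Seff}
\end{equation}
where
\begin{align}
c_2(y)&=\chi(y)+\frac{\gamma_E+\ln2}{2}-\lim_{L\to\infty}\left[\frac1{4\pi}\sum_{|n|\le L}\int dq\,\re\frac{\ln g_n(q)}{(n/2+iq)^2}+\frac12\ln\ln L\right],
\label{c2}\\
c_4&=-4\zeta(3)+\frac3{4\pi}\sum_{n}\int dq\,\re\frac{\ln g_n(q)}{(n/2+iq)^4}\;\bigg|_{y=y_t}.
\label{c4}
\end{align}
The constant $c_4$ refers to the tricritical point, the only place where it is needed. At that point $c_2$ is to be evaluated at $y=y_t$ and not as a limit, because a zero of $g_0$ becomes soft when $y\to y_t$.

Equations (\ref{c2}) and (\ref{c4}) contain the full NLO correction. Their evaluation in Appendix B gives
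\begin{equation}
c_2(0)\simeq-2.54,\qquad c_2(y_t)\simeq-2.24,\qquad c_4\simeq-5.54.
\label{cnumbers}
\end{equation}

\section{Critical and Tricritical Points at Finite $N$}

The soft mode must be treated non-perturbatively. We set $\phi=\epsilon s$ and from now on use $\epsilon X$ as the coordinate. A leading order term of weight $k$ then carries the factor $N\epsilon^{k-1}$, and its NLO correction carries $\epsilon^{k-1}$.

\subsection{The $y<y_t$ case: the critical line}

Choose $\epsilon=(4NZ_3)^{-1/3}$. Up to terms of order $N^{-2/3}$, the Lagrangian is $\frac12(s'^2+as^2+s^4)$ with $a=4\epsilon(Nt+c_2)$. This is the problem of Ref. \cite{ssf}. Let $e_k(a)$ be the levels of $-\partial_s^2+as^2+s^4$. The soft part of the free energy density is $2\pi T^2\epsilon\,e_0$, and the inverse correlation lengths are $M_k=2\pi T\epsilon\,(e_k-e_0)$.

The transition thus becomes a crossover of width $N^{-2/3}$. The constant $c_2$ enters $a$ at order $N^{-1/3}$ and is the leading correction to scaling. The crossover is centered on the line $a=0$, which is
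\begin{equation}
T_c(y)=\frac{m_F}{4\pi}\,e^{-\chi(y)}\left[1-\frac{c_2(y)}N\right],\qquad
T_c(0)\simeq0.567\,m_F\left(1+\frac{2.54}{N}\right).
\label{Tc}
\end{equation}

This line can be located from measurable quantities. The pure quartic levels are $1.0604$, $3.7997$ and $7.4557$ \cite{hioe}. On the line, therefore, $M_2/M_1=2.335$, and at $\mu=0$ one has $M_1=5.33\,TN^{-1/3}$. Both hold up to relative corrections of order $N^{-2/3}$.

\subsection{The $y\simeq y_t$ case: the tricritical point}

The couplings of weight two and four in Eq. (\ref{Seff}) vanish together when $Nt+c_2=0$ and $y=y_t-c_4/(NZ_3')$. Denoting large-$N$ values by a superscript $\infty$, we find
\begin{align}
T_{tc}&=T_{tc}^\infty\left[1+\frac1N\left(\frac{\chi'c_4}{Z_3'}-c_2\right)\right]\simeq0.318\,m_F\left(1+\frac{2.97}N\right),
\label{Ttc}\\
\mu_{tc}&=\mu_{tc}^\infty\left[1+\frac1N\left(\frac{\chi'c_4}{Z_3'}-c_2-\frac{c_4}{y_tZ_3'}\right)\right]\simeq0.608\,m_F\left(1+\frac{2.12}N\right).
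\label{mutc}
\end{align}

To describe the neighborhood of this point, choose
\begin{equation}
\epsilon=(4N|Z_5|)^{-1/5}=0.452\,N^{-1/5},\qquad a=4\epsilon(Nt+c_2),\qquad b=4\epsilon^3(NZ_3+c_4).
\end{equation}
We also allow a source term $-hT\sigma$ in ${\cal L}$, which represents a small bare mass. The soft Lagrangian becomes $\frac12s''^2+U(s,s')$, with
\begin{equation}
U(s,v)=5s^2v^2+s^6+\frac b2(v^2+s^4)+\frac a2s^2-hs\;.
\label{U}
\end{equation}
Its free energy per unit length, $E(a,b,h)$, is the lowest eigenvalue of the transfer operator
\begin{equation}
H=-\tfrac12\partial_v^2+v\,\partial_s+U(s,v).
\end{equation}
The free energy density of the GN model is then
\begin{equation}
f=f_{\rm reg}+4\pi T^2\epsilon\left[E(a,b,h)+{\cal O}(N^{-2/5})\right],
\label{scaling}
\end{equation}
where $f_{\rm reg}$ is the smooth contribution of the hard modes.

The region $a,b={\cal O}(1)$ has length $N^{-2/5}$ along the critical line and width $N^{-4/5}$ across it. Inside it, correlation lengths are of order $N^{1/5}/T$. Appendix C shows that $E$ is real analytic, so none of the large-$N$ phase boundaries survives as a singularity of $E$.

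\subsection{Exact solution of the tricritical crossover}

The relative coefficients in Eq. (\ref{U}) are those of the conserved densities of the modified KdV equation \cite{bdt}. This allows $E$ to be determined exactly.

\medskip
\noindent{\bf Theorem.} {\it Let $a,b,h$ be real and let $W(z)=\frac{16}5z^5-\frac43bz^3+az$. There is exactly one real pair $(E,\kappa)$ for which the equation}
\begin{equation}
\left(z\frac d{dz}\right)^2Q=\left[z^2W'(z)^2-32E\,z^4+\kappa z^2+h^2\right]Q
\label{ODE}
\end{equation}
{\it has a solution that has no zeros in $\re z>0$ and decays at infinity along the three rays $\arg z=0,\pm2\pi/5$. The number $E$ in this pair is $E(a,b,h)$.}
\medskip

Decay along one ray selects a solution, and decay along the other two fixes $E$ and $\kappa$. The absence of zeros singles out the ground state. We derive Eq. (\ref{ODE}) here and complete the proof in Appendix C.

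Let $\Psi>0$ be the ground state of $H$. Introduce the Miura variable $u=v+s^2$, and write $\Psi=e^G\Phi(u,s)$ with $G=sv^2+\frac35s^5+\frac b3s^3+\frac a2s$. Then $H_M\Phi=E\Phi$, where
\begin{equation}
H_M=-\tfrac12\partial_u^2+Y(u)+uJ_0-J_2,\qquad Y(u)=u^3+\frac b2u^2+\frac a2u .
\end{equation}
Here $j=(1+h)/2$, and the operators
\[
J_0=\partial_s,\qquad J_1=s\partial_s+j,\qquad J_2=s^2\partial_s+2js
\]
act at fixed $u$. They satisfy $[J_1,J_0]=-J_0$ and $J_1^2+J_1-J_0J_2=(h^2-1)/4$.

For $\tau=z^2>0$ and $m>s$, define the B\"acklund transformation
\begin{equation}
w=u+\tau-m^2,\qquad\tilde u=u-2w,\qquad\tilde s=\frac{\tau}{m-s}-m,
\end{equation}
and the positive function
\begin{equation}
I=\frac{\tau^j\,e^{-F}}{(m-s)^{2j}}\,\Phi(\tilde u,\tilde s),\qquad
F=2mw^2+2\int_0^mY'(x^2-\tau)\,dx .
\end{equation}
The chain rule (Appendix C) gives three identities,
\begin{equation}
(H_M-E)I=-\partial_m(wI),\qquad
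\partial_\tau I=(A+mB)I,\qquad
\partial_mI=-(C+2mA+m^2B)I,
\label{identities}
\end{equation}
in which the operators
\[
A=2\partial_u-\frac{J_1}\tau,\qquad
B=4u+2b-8\tau+\frac{J_0}\tau,\qquad
C=8\tau^2+(4u-2b)\tau+2u^2+a+J_0+\frac{J_2}\tau
\]
do not depend on $m$.

The function $I$ vanishes faster than any power as $m\to s$ and as $m\to\infty$. By the first identity, $\int_s^\infty I\,dm$ is a positive solution of the equation obeyed by $\Phi$. Such a solution is unique up to a factor (Appendix C), so
\begin{equation}
\int_s^\infty I\,dm=z\,Q(z)\,\Phi(u,s).
\label{defQ}
\end{equation}
This defines $Q(z)>0$ for $z>0$.

Next observe that $[A,B]=8+J_0/\tau^2=-\partial_\tau B$. The last two identities therefore combine into
\begin{equation}
\partial_\tau^2I+\partial_m(BI)=(\partial_\tau A+A^2-BC)\,I,
\label{second}
\end{equation}
with no explicit $m$ left on the right. Multiplying out,
\begin{equation}
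\partial_\tau A+A^2-BC=64\tau^3-32b\tau^2+(8a+4b^2)\tau-2ab-8H_M+\frac{\cal K}\tau+\frac{h^2-1}{4\tau^2}\;,
\end{equation}
where ${\cal K}=-4\partial_uJ_1-(4u+2b)J_2-(2u^2+a+J_0)J_0$ does not depend on $\tau$.

Now integrate Eq. (\ref{second}) over $m$, use Eq. (\ref{defQ}), and divide by $\Phi$ at any fixed point $(u,s)$. The operator $H_M$ is replaced by $E$. In terms of $z$, the result is Eq. (\ref{ODE}) with $\kappa=4{\cal K}\Phi/\Phi-a^2$.

\subsection{A two-loop check}

Take $h=0$ and put $zQ'/Q=-zW'+r$. Equation (\ref{ODE}) becomes
\begin{equation}
zr'+r^2-2zW'r-z(zW')'=-32Ez^4+\kappa z^2 .
\end{equation}
Let $a$ be large, with $b/\sqrt a>-2$ fixed. Then $W'$ has two zeros $z_1,z_2$ in the right half plane, and $r$ must be regular at both.

If $zr'+r^2$ is neglected, these two conditions give $E=z_1+z_2$ and $r=-\frac12-\sum_iz/(z+z_i)$. Inserting this $r$ in the neglected terms adds to $E$ the amount
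\[
\frac3{128z_1^2z_2^2}+\frac1{32z_1z_2(z_1+z_2)^2}\;.
\]
Since $4z_1z_2=\sqrt a$ and $4(z_1+z_2)^2=b+2\sqrt a$,
\begin{equation}
E=\frac12\sqrt{b+2\sqrt a}+\frac{3b+10\sqrt a}{8a\,(b+2\sqrt a)}+\cdots .
\label{twoloop}
\end{equation}

The same expansion follows from the Feynman rules of Eq. (\ref{U}), with propagator $1/(k^4+bk^2+a)$. The first term is the one-loop determinant. The propagator gives $\langle s'^2\rangle=\sqrt a\,\langle s^2\rangle=\frac12(b+2\sqrt a)^{-1/2}$, and the two-loop graphs $5\langle s^2\rangle\langle s'^2\rangle+\frac32b\langle s^2\rangle^2$ reproduce the second term.

\section{Comparison with the LDE and with earlier $1/N$ results}

In Ref. \cite{kpr} the fermion mass is identified with the minimum of the optimized potential. In that unit $T_c$, and approximately also $T_{tc}$ and $\mu_{tc}$, equal their large-$N$ values times $1-1/(2N)$. The coefficients of $1/N$ in the relative shifts compare as follows.
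\begin{center}
\begin{tabular}{l|cccc}
 & $T_c/m_F$ & $T_{tc}/m_F$ & $\mu_{tc}/m_F$ & $T_{tc}/\mu_{tc}$\\ \hline
First order LDE \cite{kpr} & $-0.5$ & $\approx-0.5$ & $\approx-0.5$ & $\approx0$\\
Complete NLO & $+2.54$ & $+2.97$ & $+2.12$ & $+0.85$
\end{tabular}
\end{center}
The complete shifts are larger and of the opposite sign. The last column does not depend on how the mass is defined. It shows that the near constancy of $T_{tc}/\mu_{tc}$ found in the LDE does not hold for the complete correction.

An upward shift does not conflict with the absence of order at $T>0$. The hard modes decide where the condensate begins to form locally. The soft mode keeps its correlation length finite on both sides of that line.

The same separation explains the breakdown found in Ref. \cite{bmw} near $T_c$. The strict NLO potential treats the soft mode as Gaussian, although its self-interaction is of order one when $|t|\sim N^{-2/3}$. By Sec. III no other mode becomes singular there. Once the soft mode is treated exactly, the expansion is regular in powers of $N^{-1/3}$.

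We have not considered $T=0$, where the threshold $\mu_c=m_F/\{N\sin[\pi/(2N-2)]\}$ is already known exactly \cite{melin}.

\section{Conclusions}

At large but finite $N$, the critical line and the tricritical point of the GN model become crossovers. Their centers are given, with the complete $1/N$ correction, by Eqs. (\ref{Tc})--(\ref{mutc}). The quartic and gradient couplings still vanish together. The free energy near the tricritical point takes the scaling form (\ref{scaling}), and the scaling function is determined by Eq. (\ref{ODE}) for all values of $a$, $b$ and $h$.

The reduction to the soft theory is an asymptotic expansion, derived by the usual rules of effective field theory. The theorem about the soft theory involves no expansion. The $1/N$ coefficients are large and $\epsilon$ falls slowly with $N$, so we do not claim quantitative accuracy at $N=2$ or $3$. We have not solved Eq. (\ref{ODE}) numerically. Doing so, and extending it to the excited states of $H$, would locate the line where correlations start to oscillate, which lattice simulations could test.

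\appendix

\section{Fermion loops and the pole mass}

\subsection{Constant background}

Let $\nu=(2l+1)\pi T-i\mu$ and $E_\nu=\sqrt{\nu^2+\sigma^2}$, with $\re E_\nu>0$. Write $\hat\nu$ for $E_\nu$ at $\sigma=0$, and let $d_k=T\sum_\nu\hat\nu^{-k}$, which is proportional to $Z_k$. Then
\begin{equation}
{\cal D}\equiv\frac{V_0'}{\sigma}=\frac1\lambda-T\sum_\nu\frac1{E_\nu}=\frac t\pi+\frac12d_3\sigma^2-\frac38d_5\sigma^4+\cdots .
\label{Dexp}
\end{equation}
Taking the trace in the fermion bubble and integrating over the spatial momentum gives
\[
\Gamma={\cal D}+(P^2+4\sigma^2)\,T\sum_\nu\frac{E_\nu+E_{\nu+\omega}}{2E_\nu E_{\nu+\omega}\left[p^2+(E_\nu+E_{\nu+\omega})^2\right]}\;.
\]
We rationalize the denominator and shift $\nu$ in the term containing $1/E_{\nu+\omega}$. This yields
\begin{equation}
\Gamma-{\cal D}=\frac{k^2}{p^2}\,T\sum_{\nu,\pm}\frac{p^2+\omega(\omega\pm2\nu)}{2E_\nu\left[(\omega\pm2\nu)^2+k^2\right]}
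=\frac kp\,\re\,T\sum_\nu\frac{\eta\,\xi}{E_\nu(\xi^2-4\nu^2)}\;,
\label{bubble}
\end{equation}
where $\xi=\omega+ik$ and $\eta=\omega k/p+ip$. One checks that $\eta^2=\xi^2+4\sigma^2$.

Now write $1/E_\nu=\hat\nu^{-1}(1+\sigma^2/\nu^2)^{-1/2}$. Add and subtract the value of the last factor at $4\nu^2=\xi^2$, which is $\xi/\eta$. The last sum in Eq. (\ref{bubble}) becomes
\[
T\sum_\nu\frac{\xi^2}{\hat\nu(\xi^2-4\nu^2)}+\frac\eta\xi\left[-\frac12d_3\sigma^2+\frac38\left(d_5+\frac{4d_3}{\xi^2}\right)\sigma^4+\cdots\right].
\]
By Eq. (\ref{bubble}) at $\sigma=0$, the real part of the first term is $\Gamma_0(\omega,k)-t/\pi$. At $t=0$, the second term cancels ${\cal D}$ at order $\sigma^2$. If also $d_3=0$, it cancels ${\cal D}$ at order $\sigma^4$. This proves Eq. (\ref{key}).

\subsection{The box}

Represent momenta by the complex numbers $K=k_1+i\nu$, $\bar K=k_1-i\nu$ and ${\cal P}=p+i\omega$. Up to a constant, the fermionic action per flavor is $-{\rm Tr}\ln(1+\sigma K^{-1}\sigma\bar K^{-1})$. Its quadratic term involves
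\[
\Pi({\cal P})=\int_K\frac1{(K+{\cal P})\bar K}={\rm const}-\frac1{2\pi}\re\psi\left(\frac{1+|n|}2+i(y+q)\right),
\]
where the $k_1$ integral is done by residues. The relation $\Gamma_0=1/\lambda-\Pi({\cal P})-\Pi(-{\cal P})$ then gives Eq. (\ref{Gamma0}).

In the quartic term, the coefficient of $|\sigma_\ell|^2|\sigma_P|^2$ is a sum over three orderings of the legs,
\[
\int_K\left[\frac1{(K+\ell)(K+{\cal P})\bar K^2}+\frac1{K^2(\bar K-\ell)(\bar K-\bar{\cal P})}+\frac1{(K+\ell)(K+{\cal P})\bar K(\bar K+\ell+\bar{\cal P})}\right].
\]
With $\Pi'=\partial_p\Pi$, partial fractions reduce it to
\[
\left[\Pi'(\ell)-\Pi'({\cal P})\right]\left(\frac1{{\cal P}-\ell}+\frac1{\bar{\cal P}-\ell}\right)+\frac{\Gamma_0(\omega,p)-\Gamma_0(0,\ell)}{({\cal P}-\ell)(\bar{\cal P}+\ell)}\;.
\]
Symmetrizing under $({\cal P},\ell)\to(-{\cal P},-\ell)$ and contracting the hard legs gives Eq. (\ref{Sigma}).

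\subsection{The pole mass}

The NLO mass was also studied in Ref. \cite{bmw}; we need it with our regulator. In the vacuum, $\pi\Gamma=\ln(\sigma/m_0)+\alpha\coth\alpha$ with $P=2\sigma\sinh\alpha$. At $\sigma=m_0$ this gives $\sigma\partial_\sigma\ln\Gamma=4\sigma^2/(P^2+4\sigma^2)$. The minimum $\bar\sigma$ of $NV_0+V_1$ therefore obeys $N\ln(\bar\sigma/m_0)=-\ln(\Lambda/2m_0)$.

The exchange self-energy, taken on shell and averaged over the direction of $P$, adds
\[
m_F-\bar\sigma=-\frac1N\int\frac{d^2P}{(2\pi)^2}\frac{\coth\alpha-1}{2m_0\Gamma}
=-\frac{m_0}{2N}\int_0^{\ln(\Lambda/m_0)}\frac{1-e^{-2\alpha}}{\alpha}\,d\alpha .
\]
For large $\Lambda$ the two contributions sum to Eq. (\ref{pole}).

\section{Evaluation of $c_2$ and $c_4$}

Integrate by parts in Eqs. (\ref{c2}) and (\ref{c4}), and close the contour in the upper half plane. For $n\ge0$ put $q=i(n/2+x)$. The poles of $g_n$ are at $x=l+\frac12\pm iy$ with $l\ge0$, and each pair merges into one simple pole at $y=0$. The zeros solve
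\begin{equation}
\pi\sum_\pm\tan\pi(x\pm iy)=\sum_\pm\left[\psi(\tfrac12+x\pm iy)+\psi(\tfrac12+n+x\pm iy)-2\chi\right].
\label{zeros}
\end{equation}
The residues give $c_2=\chi+\frac12(\gamma_E+\ln2)+R_1$ and $c_4=-4\zeta(3)-R_3$, where
\begin{equation}
R_k={\sum_{n\ge0}}'\left[\sum_{\rm zeros}(n+x)^{-k}-\sum_{\rm poles}(n+x)^{-k}\right].
\end{equation}
The prime means that $n=0$ has weight $\frac12$ and that its zeros at $x=0$ are omitted. In $R_1$ the divergence $\frac12\ln\ln L$ is subtracted.

We pair each zero with a pole and group the terms by $n+l$.
\begin{center}
\begin{tabular}{l|rrrrr|r}
$n+l$ & 0 & 1 & 2 & 3 & 4 & rest\\ \hline
$R_1$, $y=0$ & $-1.000$ & 0.185 & 0.083 & 0.052 & 0.037 & $-0.572$\\
$R_1$, $y=y_t$ & $-1.460$ & 0.233 & 0.104 & 0.063 & 0.044 & $-0.474$\\
$R_3$, $y=y_t$ & 0.341 & 0.306 & 0.052 & 0.016 & 0.007 & 0.010
\end{tabular}
\end{center}
For example, at $y=0$ the column $n+l=1$ comes from the zeros $x=0.247$ ($n=1$) and $x=1.306$ ($n=0$). At $y=y_t$ these are replaced by $0.331\pm0.244i$ and $1.377\pm0.263i$.

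The last column uses the asymptotic form of Eq. (\ref{zeros}), with its corrections matched at $n+l=4$. In that form, the zeros with labels $(n,l)$ lie below their poles by a total amount $\pi^{-1}\arctan(\pi/2{\cal A})$, where ${\cal A}=\frac12\ln[(l+\frac12)(n+l+\frac12)]-\chi$.

As a check, the $n=0$ bracket with $k=2$ is fixed by the Taylor series of $g_0$. It must equal $-Z_5/Z_3=-3.820$ at $y=0$ and $-Z_7/Z_5=-2.482$ at $y=y_t$. Our zeros reproduce both values.

The table was worked out by hand. We estimate the uncertainty in Eq. (\ref{cnumbers}) at about $0.01$; this is not a rigorous bound.

\section{Completion of the proof}

\subsection{The ground state}

Up to the derivative of a quadratic form, the soft Lagrangian equals $\frac12(s''+s'+cs)^2+\tilde U$, with $\tilde U=U+(c-\frac12)v^2-\frac12c^2s^2$. For large $c>0$, $\tilde U$ is bounded below. After a Gaussian conjugation, $e^{-H}$ therefore has a positive kernel bounded by a multiple of the transition kernel of a damped oscillator driven by white noise. The latter is Gaussian, and is Hilbert-Schmidt with respect to its invariant measure.

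By the Perron-Frobenius-Jentzsch theorem, $E$ is a simple isolated eigenvalue with an eigenfunction $\Psi>0$. This function is smooth because $H$ is hypoelliptic. The kernel bound persists for nearby complex $a,b,h$, so $E$ and $\Psi$ are analytic in these parameters. The Cauchy-Schwarz inequality shows that $\Psi$ and $\partial_a\Psi$ grow at most as $\exp[{\rm const}\,(s^2+v^2)]$.

The left eigenfunction is $\Psi(s,-v)$. On the infinite line, $(s,v)$ is thus a stationary ergodic diffusion with density $\Psi(s,v)\Psi(s,-v)$, which we normalize to one.

Suppose that $\Psi_1$ is another positive solution of $H\Psi_1=E\Psi_1$. Along the reversed diffusion, $\Psi_1/\Psi$ is a positive local martingale and so converges almost surely. By ergodicity it is constant. This is the uniqueness used in Eq. (\ref{defQ}).

\subsection{The identities for $I$}

Let $X_1=mJ_0-J_1$ and $X_2=m^2J_0-2mJ_1+J_2$. The chain rule applied to ${\cal Z}=e^FI$ gives
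\[
\partial_\tau{\cal Z}=(2\partial_u+X_1/\tau){\cal Z},\qquad
\partial_m{\cal Z}=-(4m\partial_u+J_0+X_2/\tau){\cal Z}.
\]
The derivatives of $F$ satisfy
\begin{align*}
2F_u-F_\tau&=m(4u+2b-8\tau),\\
4mF_u+F_m&=8m^2w+2w^2+2Y'(m^2-\tau)\\
&=(m^2-\tau)(4u+2b-8\tau)+8\tau u+2u^2+a .
\end{align*}
These give the last two identities in Eq. (\ref{identities}).

For the first identity, note that replacing $\Phi$ by $\partial_u\Phi$, $J_0\Phi$ or $J_2\Phi$ in the definition of $I$ amounts to acting on $I$ with
\[
-(\partial_u+4mw),\qquad X_2/\tau,\qquad\tau J_0-2mX_1+m^2X_2/\tau,
\]
respectively. Using $H_M\Phi=E\Phi$ and $Y(u)-Y(\tilde u)=2w^3+2wY'(m^2-\tau)$, we find
\begin{align*}
(H_M-E)I&=2mI+w\left[4m\partial_u+8m^2w+2w^2+2Y'(m^2-\tau)+J_0+X_2/\tau\right]I\\
&=2mI-w\,\partial_mI=-\partial_m(wI).
\end{align*}

Finally put $\tilde v=\tilde u-\tilde s^2$. At both ends of the range of $m$ we have $|\tilde s|\to\infty$, $\tilde v={\cal O}(\tilde s^2)$ and
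\[
F+G(\tilde s,\tilde v)=\tfrac85|\tilde s|^5+{\cal O}(\tilde s^4).
\]
Meanwhile $\Psi(\tilde s,\tilde v)$ grows at most as $\exp({\rm const}\,\tilde s^4)$. So $I$ vanishes faster than any power at both ends, locally uniformly in $u,s,\tau$. The identities may therefore be integrated over $m$, as distributions in these variables, without boundary terms.

\subsection{The boundary conditions}

Set $m-s=ze^{-\theta}$. Equation (\ref{defQ}) reads
\begin{equation}
Q\,\Psi(s,v)=\int d\theta\,e^{h\theta-{\cal F}}\,\Psi(\tilde s,\tilde v),\qquad{\cal F}=F-G(s,v)+G(\tilde s,\tilde v).
\label{Qint}
\end{equation}
Let ${\cal S}=2z\cosh\theta$, $D=2z\sinh\theta$, $d=\tilde s-s$ and $V=(v-\tilde v)/2$. Then $s+\tilde s=D$, $v+\tilde v=-{\cal S}d$, and
\[
{\cal F}=Dd^2V+{\cal S}\left[V^2+\frac{3d^4+10D^2d^2+3D^4}{16}-\frac{{\cal S}^2D^2}4+\frac{{\cal S}^4}{10}+b\left(\frac{d^2+D^2}4-\frac{{\cal S}^2}6\right)+\frac a2\right].
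\]

By Eq. (\ref{Qint}), $\rho=\Psi(s,-v)e^{h\theta-{\cal F}}\Psi(\tilde s,\tilde v)/Q$ is a probability density in $(s,v,\theta)$. At fixed $\theta$, the map $(s,v)\to(\tilde s,-\tilde v)$ has unit Jacobian, reverses $d$ and preserves $V$. It therefore preserves $\rho$, so $(\tilde s,\tilde v)$ and $(s,v)$ have the same distribution.

Differentiate Eq. (\ref{Qint}) with respect to $a$ and integrate against $\Psi(s,-v)$. The terms with $\partial_a\Psi$ cancel, leaving
\begin{equation}
\partial_a\ln Q=-\Omega(z),\qquad\Omega(z)=z\langle\cosh\theta\rangle_\rho .
\label{Omega}
\end{equation}

We next continue $\Omega$ to complex $z$. The first identity in Eq. (\ref{identities}), multiplied by the left eigenfunction, is the stationary Fokker-Planck equation for $\rho$. It describes the diffusion $(s,v)$ together with the flow $m'=w$, that is,
\begin{equation}
\theta'=2s-2z\sinh\theta .
\end{equation}
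This joint process does not explode, so $\rho$ is an invariant law \cite{ek}. The flow contracts differences in $\theta$ at a rate of at least $2z$. Hence $\theta$ is the limit of solutions started from $\theta=0$ ever further to the left.

For $\re z>0$, the variable $\beta=e^{-\theta}$ obeys $\beta'=z(1-\beta^2)-2s\beta$, which preserves the half plane $\re\beta>0$. By Vitali's theorem, $\cosh\theta=(\beta+\beta^{-1})/2$ extends to an analytic function with positive real part in $\re z>0$. Any such function $g$ that is real on the real axis obeys $|g(z)|\le g(1)(1+|z|)^2/\re z$, so we may take the average. Thus $\Omega$ is analytic in $\re z>0$, has $\re(\Omega/z)>0$, and is ${\cal O}(|z|^2)$ along each ray. Equation (\ref{Omega}) then gives, throughout the half plane,
\begin{equation}
Q(z;a_2)=Q(z;a_1)\exp\left[-\int_{a_1}^{a_2}\Omega\,da\right].
\label{ratio}
\end{equation}

On each of the three rays $z^5>0$. By the WKB theorem \cite{olver}, every nonzero solution of Eq. (\ref{ODE}) behaves there as $\ln Q=\mp W+{\cal O}(\ln z)$. The bound on $\Omega$ in Eq. (\ref{ratio}) shows that the sign is the same for all $a$. Consequently $z^{-1}\int_{a_1}^{a_2}\Omega\,da\to\pm(a_2-a_1)$. Since $\re(\Omega/z)>0$, the upper sign holds, and $Q$ decays on all three rays.

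To exclude zeros, divide Eq. (\ref{ODE}) by $Q$ and differentiate with respect to $a$. This shows that $(z\partial_z)^2\Omega+2z^2\Omega'Q'/Q$ is a polynomial. A zero of $Q$ would therefore be a zero of $\Omega'$.

Now $\langle\theta'\rangle=0$ implies $\Omega=\langle m\rangle$, and $m'+m^2=u+\tau$. So $\Omega$ is the Lyapunov exponent, at energy $-\tau$, of the non-negative operator $-\partial^2+u=(\partial+s)(-\partial+s)$. The Thouless formula \cite{thouless} states that $d\Omega/d\tau=\int d{\cal N}(e)/(e+\tau)$, where ${\cal N}$ is the integrated density of states. This integral is positive for $\tau>0$ and has a nonzero imaginary part for nonreal $\tau$. Hence $Q$ has no zeros in $\re z>0$.

\subsection{Uniqueness}

Let $Q_1$ and $Q_2$ satisfy the conditions of the theorem, each with a real pair $(E,\kappa)$. The WKB form of a decaying solution holds within an angle $3\pi/10$ of its ray. The three sectors overlap, so we can normalize
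\[
Q_i=z^{-5/2}e^{-W}\left[1+{\cal O}(1/z)\right],\qquad|\arg z|\le\pi/2 .
\]

On the axis $z=ik$, Eq. (\ref{ODE}) has real coefficients, so $\im(\bar Q_i\,k\partial_kQ_i)$ is constant on each half axis. Its value at infinity is $-16\,{\rm sgn}\,k$. Thus $Q_i$ has no zeros there, and
\begin{equation}
\re\frac{Q_i'}{Q_i}=-\frac{16}{|k|\,|Q_i|^2}\;.
\label{axis}
\end{equation}
In particular the phase of $Q_i$ is not constant on the half axes. So $Q_i$ is not a multiple of the solution that equals $z^{|h|}$ times a real even series. Near $z=0$ it must behave as $z^{-|h|}$, or as $\ln z$ if $h=0$.

The function $\varphi=\ln|Q_1/Q_2|$ is harmonic in $\re z>0$ and is ${\cal O}(1/|z|)$ at infinity. At the origin it is bounded, with $|z||\nabla\varphi|\to0$. Green's identity and Eq. (\ref{axis}) give
\[
\int_{\re z>0}|\nabla\varphi|^2=16\int\frac{dk}{|k|}\,\ln\left|\frac{Q_1}{Q_2}\right|\left(\frac1{|Q_1|^2}-\frac1{|Q_2|^2}\right)\le0 .
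\]
Hence $\varphi=0$ and $Q_1=Q_2$, so the two pairs $(E,\kappa)$ coincide. This completes the proof.

\end{document}
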